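\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Recognizing Weak Embeddings by Joining Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map from a graph to a surface is a \textbf{weak embedding} if arbitrarily small perturbations can make it injective. Akitaya, Fulek, and T\'oth proved that, for a simplicial map of a graph with $m$ edges, this property can be tested and a perturbation found in $O(m\log m)$ time. We give a simpler proof. We pass at once to the more general problem of synchronized planarity, and keep every component of the instance in the shape of a \textbf{cone}: a forest plus one vertex. The algorithm repeatedly joins two cones and breaks the result into cones again. Counting the leaves of forests shows both that it never gets stuck and that it is fast. The only external tools are planarity testing and SPQR-trees. The same proof solves synchronized planarity in $O(m\log m)$ time, where earlier bounds were quadratic in the worst case.
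\end{abstract}

\section{Introduction}
\label{sec:intro}

An \textbf{embedding} of a graph $G$ in a surface $M$ is an injective piecewise linear map $G\to M$. A piecewise linear map $\varphi:G\to M$ is a \textbf{weak embedding} if it is a uniform limit of embeddings. Such a map may send many edges along the same arc. To recognize it, one has to order the edges along every arc so that the orders fit together wherever arcs meet.

\medskip\noindent\textbf{Problem Statement and Results.}
We use the formulation of Akitaya, Fulek, and T\'oth~\cite{AFT}. Let $H$ be a graph embedded in $M$, given by the counterclockwise order of the edges at each vertex. Until Section~\ref{sec:nonorientable}, the surface $M$ is oriented. Let $\varphi:G\to H$ be \textbf{simplicial}: it sends vertices to vertices and edges to edges or vertices, respecting incidence. A thin neighborhood of $H$, its \textbf{strip system}, consists of a disk $D_u$ for each vertex $u$ and a rectangle $R_e$ for each edge $e$. An embedding of $G$ in the strip system \textbf{approximates} $\varphi$ if everything mapped to $u$ is drawn in $D_u$, and every edge mapped to $e=uv$ runs from $D_u$ once through $R_e$ into $D_v$. The map $\varphi$ is a weak embedding exactly when such an embedding exists; following~\cite{AFT}, we take this as the definition.

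An embedding is output combinatorially, as the order of the edges in each rectangle and a plane embedding in each disk. We discard isolated vertices of $G$ and the part of $H$ outside $\varphi(G)$, so that the input has size $O(m)$, where $m=|E(G)|$.

\begin{theorem}[Akitaya, Fulek, and T\'oth~\cite{AFT}]\label{thm:main}
Let $\varphi:G\to H$ be a simplicial map from a graph with $m$ edges to a graph embedded in a surface $M$, orientable or not.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item Whether $\varphi$ is a weak embedding can be decided in $O(m\log m)$ time.
\item If it is, then for any $\eps>0$ an embedding $\psi_\eps:G\to M$ with $\|\varphi-\psi_\eps\|<\eps$ can be found within the same time.
\end{enumerate}
\end{theorem}

We obtain Theorem~\ref{thm:main} from the following statement, whose terms are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:sync}
Given an instance of synchronized planarity of size $m$ whose pipes have width at most $\Delta$, where $\Delta\ge 2$, one can find a solution or report that none exists in $O(m\log\Delta)$ time.
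\end{theorem}

\medskip\noindent\textbf{Related Previous Work.}
When $G$ is a cycle, Cortese et al.~\cite{CDPP} gave a polynomial-time algorithm, and Chang, Erickson, and Xu~\cite{CEX} reached $O(m\log m)$. Fulek and Kyn\v{c}l~\cite{FK} found the first polynomial-time algorithm for all graphs. The proof of Theorem~\ref{thm:main} in~\cite{AFT} is the only earlier one that we know. Building on it and on ideas of Carmesin, Fulek and T\'oth~\cite{FT} solved the more general atomic embeddability problem in polynomial time. Bl\"asius, Fink, and Rutter~\cite{BFR} recast that problem as synchronized planarity and solved it in $O(m^2)$ time, which Fink and Rutter~\cite{FR} improved to $O(m\Delta)$ with dynamic SPQR-trees. These later algorithms recognize weak embeddings, but not within the time of Theorem~\ref{thm:main}.

We borrow freely from this work. That weak embeddability is a special case of these problems is known~\cite{AFT,FT}, and Dubois~\cite{Dub} uses an encoding similar to ours. Our two operations are variants of \textsf{PropagatePQ} and \textsf{EncapsulateAndJoin} from~\cite{BFR}, and the trees inside our cones are the embedding trees of~\cite{BR,BFR}. Wheels, Boolean constraints on reflections, attention to a widest pipe, and the toroidal case of Lemma~\ref{lem:torus} all occur in~\cite{FT,BFR}. The curve in Lemma~\ref{lem:join} is essentially that of Belyi's theorem~\cite{Bel}, as used in~\cite{AFT}; we find it by an augmentation like the one in~\cite{BFR}. Leaving a largest bundle of edges untouched, and paying for the rest with a potential of the form $\sum w\log w$, comes from~\cite{CEX,AFT}. Our contribution is the invariant that every component is a cone, and the counting argument that it makes possible (Lemmas~\ref{lem:cone}, \ref{lem:widest}, and~\ref{lem:widths}).

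\medskip\noindent\textbf{Outline.}
The algorithm of~\cite{AFT} keeps its instance in the form of a map to an embedded graph. Rebuilding that graph after each step requires two normal forms, separate constructions for components that meet one, two, or more pipes, and thick edges that carry orientations. Its analysis needs safe and useful pipes, generalized cycles, and two potential functions.

We need none of this, because we make $H$ part of the graph to be embedded and then forget it. One operation breaks an arbitrary graph into cones. The other joins two cones at their apexes. Both ends of a widest pipe are always apexes, so the algorithm can always proceed. Each step replaces that pipe by new pipes whose total weight is no larger, and costs time proportional to the weight that does not go to the widest new pipe. This recursion solves to $O(m\log m)$.

\medskip\noindent\textbf{Organization.}
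Section~\ref{sec:pre} gives the reduction and introduces cones. Section~\ref{sec:op} describes the two operations, and Section~\ref{sec:alg} the decision algorithm. Section~\ref{sec:reverse} constructs the embedding, Section~\ref{sec:nonorientable} treats nonorientable surfaces, and Section~\ref{sec:con} records further consequences.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Definitions.}
Graphs may have parallel edges but no loops (a loop of $G$ can be subdivided). A \textbf{rotation} at a vertex is a cyclic order of the edge-ends at that vertex. A \textbf{rotation system} assigns a rotation to every vertex, and is \textbf{planar} if it comes from an embedding in the oriented sphere. A planar rotation system can be found in linear time if one exists~\cite{HT74}. For a graph on two vertices, planarity means that the two rotations are reverses of each other. Such a graph is a \textbf{bond} if it has at least three edges.

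\subsection{Synchronized Planarity}

An \textbf{instance} consists of a graph $\Gamma$ and a set of equations $x=y$ or $x=-y$ between variables with values in $\{1,-1\}$. Its size is the number of vertices, edges, and equations. Every vertex is \textbf{free}, \textbf{rigid}, or \textbf{matched}, and all vertices of degree at most $2$ are free.
\begin{itemize}[nosep]
\item A rigid vertex $v$ has a \textbf{reference rotation} and a variable $x(v)$, which it may share with other vertices.
\item The matched vertices are partitioned into pairs, called \textbf{pipes}. A pipe $\{s,s'\}$ comes with a bijection between the edge-ends at $s$ and those at $s'$. Its \textbf{width} is $\deg s=\deg s'$.
\end{itemize}
A \textbf{solution} is a planar rotation system of $\Gamma$, together with values that satisfy the equations, subject to two conditions. Each rigid vertex $v$ has its reference rotation if $x(v)=1$, and the reverse otherwise. For each pipe $\{s,s'\}$, the bijection takes the rotation at $s$ to the reverse of the rotation at $s'$. Two instances are \textbf{equivalent} if both or neither have a solution. This is the problem of~\cite{BFR}, whose Q-constraints are sets of rigid vertices that share a variable.

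\begin{lemma}\label{lem:reduction}
From $\varphi:G\to H$ one can build, in $O(m)$ time, an instance that has a solution if and only if $\varphi$ is a weak embedding. A solution yields an embedding that approximates $\varphi$ in $O(m)$ time.
\end{lemma}
\begin{proof}
Start with $G$ and a new vertex $z_u$ for each $u\in V(H)$. For each edge $e=uv$ of $H$, add a \emph{frame edge} $z_uz_v$. Cut this edge and all edges of $G$ mapped to $e$ in the middle, and attach the halves on the side of $u$ to a new vertex $u_e$ and the other halves to a new vertex $v_e$. Make $\{u_e,v_e\}$ a pipe in which the two halves of an edge correspond. Make every $z_u$ rigid, with one common variable $x_0$, and with the reverse of the rotation of $u$ in $H$ as its reference rotation. The vertices of $G$ are free. So are all vertices of degree at most $2$, on which the constraints would be vacuous. The result is a disjoint union of graphs $\Gamma_u$, one for each $u\in V(H)$.

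Suppose that an embedding approximates $\varphi$. Close each disk $D_u$ to a sphere with a second disk. In the second disk, place $u_e$ next to the arc $D_u\cap R_e$ and $z_u$ at the center. This embeds $\Gamma_u$, with the reference rotation at $z_u$. The edges in $R_e$ meet the oriented circles $\partial D_u$ and $\partial D_v$ in opposite orders, so the pipes are satisfied.

Conversely, take a solution. Reversing all rotations and negating all variables if necessary, assume $x_0=1$. Embed $\Gamma_u$ in a sphere and remove a thin open neighborhood of the star formed by $z_u$ and the vertices $u_e$. What remains is a drawing in a disk, which we take as $D_u$. The edges mapped to $e$ reach its boundary consecutively, and these groups appear in the order of the rotation at $u$. The order within a group is read from the rotation at $u_e$, cut open at the frame edge. Hence the orders at the two ends of $R_e$ are opposite, and the halves can be connected by parallel arcs in $R_e$.
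\end{proof}

\subsection{Blocks and SPQR-Trees}

Two blocks \textbf{alternate} at a vertex if its rotation contains edges $e,f,e',f'$ in this order, with $e,e'$ in one block and $f,f'$ in the other. The following is folklore.

\begin{lemma}\label{lem:blocks}
A rotation system is planar if and only if it is planar on every block and no two blocks alternate at any vertex.
\end{lemma}
\begin{proof}
Alternating blocks contain two cycles that cross exactly once, which is impossible in the sphere. Conversely, if no blocks alternate at a cut vertex, then the edges of some block are consecutive there. Split off the part of the graph that is attached through these edges, embed both parts by induction, and insert one into the appropriate corner of the other.
\end{proof}

The embeddings of one block are described by the following standard result.

\begin{theorem}[\cite{HT73,DT,GM}]\label{thm:spqr}
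For a planar block $B$ with at least three edges, one can compute in linear time its \textbf{SPQR-tree}. The nodes of this tree are graphs on subsets of $V(B)$, called \textbf{skeletons}, with the following properties.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item Each skeleton is a cycle, a bond, or a simple $3$-connected planar graph. Their total size is $O(|E(B)|)$. The skeletons that contain a given vertex form a subtree.
\item Each edge of $B$ lies in exactly one skeleton. All other skeleton edges are \textbf{virtual}: any two adjacent skeletons share one virtual edge, and each virtual edge lies in exactly one such pair. Its ends form a $2$-cut of $B$ or are joined by parallel edges in $B$.
\item Parallel edges of $B$ lie in a common bond. Adding further edges parallel to them changes the tree only by adding these edges to that bond.
\item The planar rotation systems of $B$ are exactly those obtained by choosing a planar rotation system for each skeleton and \textbf{gluing}: at each end of each virtual edge $e$, the two rotations $(e,A)$ and $(e,A')$ are replaced by $(A,A')$.
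\end{enumerate}
\end{theorem}

Recall also that a simple $3$-connected planar graph has exactly two planar rotation systems, each the reverse of the other.

\subsection{Cones}

A component $C$ of an instance is a \textbf{cone} with \textbf{apex} $s$ if $s$ is matched, $C-s$ is a forest, and every vertex of degree at most $2$ is adjacent only to $s$. Degrees always refer to $C$. A \textbf{matched bond} is a bond with both vertices matched, not necessarily to each other. It is a cone, and either vertex can serve as its apex.

\begin{lemma}\label{lem:cone}
Let $C$ be a cone whose apex $s$ has degree $w$.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item The sum of $\deg v-2$ over all vertices $v\ne s$ of degree at least $3$ is at most $w-2$.
\item Let $v\neq s$, and let $t_v$ be the number of edges at $s$ that do not end at $v$. Then $t_v\le 2(w-\deg v)$, and the vertices other than $s$ and $v$ have total degree at most $3t_v$.
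\end{enumerate}
In particular, $C$ has size $O(w)$, and $\deg v\le w$ with equality only if $C$ is a bond.
\end{lemma}
\begin{proof}
If $k$ edges leave an induced tree $Z$, then $\sum_{z\in Z}(\deg z-2)=k-2$. Summing over the trees of $C-s$ whose vertices have degree at least $3$ gives~(i).

For (ii), let $Z$ be a tree of $C-s-v$. It sends some number $\ell$ of edges to $s$, and at most one edge to $v$. The numbers $\ell$ add up to $t_v$. If $Z$ is a single vertex of degree at most $2$, then it has degree $\ell$ and is not adjacent to $v$. Otherwise all its degrees are at least $3$, so $3\le k\le \ell+1$. In this case $\ell\ge2$, and $Z$ has total degree at most $3(k-2)\le3\ell$. Thus the total degree of all trees is at most $3t_v$, and at most $t_v/2$ of them are adjacent to $v$. Hence $\deg v\le (w-t_v)+t_v/2$.
\end{proof}

\section{Operations}
\label{sec:op}

Operation \textsf{expand} replaces a graph by one cone for each matched vertex $s$. That cone records the rotations that $s$ can have. Operation \textsf{join} removes a pipe between two apexes.

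\subsection{Expansion}

\paragraph{\textsf{expand}$(J)$.} Input: a union $J$ of components of an instance.

\smallskip\noindent\textbf{Step 1: Skeletons.}
For each rigid vertex $v$ of $J$, subdivide every edge at $v$, and connect the new neighbors of $v$ by a cycle in the order of the reference rotation. This makes $v$ the center of a wheel. Call the resulting graph $J^+$. If $J^+$ is not planar, reject the instance. Otherwise compute its blocks and their SPQR-trees. Give each $3$-connected skeleton $\mu$ a new variable $x_\mu$ and a fixed planar rotation system $\rho_\mu$.

\smallskip\noindent\textbf{Step 2: Equations.}
The neighbors of a rigid vertex $v$ are now distinct and lie on a cycle that avoids $v$, so $v$ is in no $1$-cut or $2$-cut. It therefore lies in a single skeleton $\mu$, which is $3$-connected. Since a wheel is $3$-connected, $\rho_\mu$ gives $v$ its reference rotation or the reverse. Add the equation $x(v)=x_\mu$ or $x(v)=-x_\mu$, respectively.

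\smallskip\noindent\textbf{Step 3: Cones.}
Replace $J$ by disjoint cones $C_s$, one for each matched vertex $s$ of $J$. The apex $s$ keeps its edge-ends and its pipe. The forest $C_s-s$ has one tree for each block $B$ of $J^+$ at $s$. If $B$ has at most two edges at $s$, the tree is a single free vertex, at which these edges now end. Otherwise it is a copy of the subtree of skeletons of $B$ that contain $s$. It has a vertex $s_\mu$ for each such skeleton $\mu$, and an edge of $B$ at $s$ that lies in $\mu$ now ends at $s_\mu$. In this way the edges at $s_\mu$ correspond to the edges of $\mu$ at $s$.
\begin{itemize}[nosep]
\item If $\mu$ is a cycle, then $s_\mu$ has degree $2$, and we suppress it.
\item If $\mu$ is $3$-connected, then $s_\mu$ is rigid with variable $x_\mu$. Its reference rotation is the reverse of the rotation of $s$ in $\rho_\mu$.
\item If $\mu$ is a bond whose other vertex $r$ is matched, then $\{s_\mu,r_\mu\}$ is a \textbf{new pipe}, with the bijection given by the edges of $\mu$. For any other bond, $s_\mu$ is free.
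\end{itemize}

\begin{lemma}\label{lem:expand}
In time linear in the size of $J$, \textsf{expand}$(J)$ either rejects correctly or produces an equivalent instance. A solution of the new instance can be turned into a solution of the old one within the same time, without changing the rotations of the matched vertices of $J$.
\end{lemma}
\begin{proof}
The planar rotation systems of $J$ in which each rigid vertex has its reference rotation or the reverse are exactly the restrictions of planar rotation systems of $J^+$. Indeed, a wheel forces one of these two rotations on its center, and given either rotation we can draw the rim closely around the center. In particular, a rejection is correct. By Lemma~\ref{lem:blocks} and Theorem~\ref{thm:spqr}(iv), a planar rotation system of $J^+$ is obtained by choosing
\begin{enumerate}[label=(\alph*),nosep]
\item a planar rotation system for each skeleton, and
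\item a rotation at each vertex that agrees on each block with the one glued from (a), and in which no blocks alternate.
\end{enumerate}
Let $x_\mu=1$ mean that (a) chooses $\rho_\mu$, and $x_\mu=-1$ that it chooses the reverse. Then the equations of Step~2 hold exactly when the rigid vertices of $J$ obey their variables.

Given a choice (a), give each $s_\mu$ the reverse of the rotation of $s$ in $\mu$. This satisfies the constraints on the new rigid vertices and the new pipes. Conversely, any rotations of the vertices $s_\mu$ and values $x_\mu$ that satisfy these constraints arise from a choice (a) in this way; a bond with no matched vertex can be ordered arbitrarily. Now contract each tree of $C_s-s$ to a vertex. This does not affect planarity, it performs exactly the gluings at $s$ (on the reversed rotations), and it leaves one bundle of parallel edges for each block at $s$. So, by Lemma~\ref{lem:blocks}, the rotation system of $C_s$ is planar if and only if the rotation at $s$ satisfies (b).

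Thus an old solution gives a new one. A new solution supplies (a), and supplies (b) at the matched vertices. At every other vertex we satisfy (b) by concatenating the glued rotations of its blocks. All steps take linear time.
\end{proof}

\subsection{Join}

\paragraph{\textsf{join}$(s,s')$.} Input: a pipe $\{s,s'\}$ of width $w$ between the apexes of two different cones $C$ and $C'$.

\smallskip\noindent
Delete $s$, $s'$, and their pipe, and fuse each edge at $s$ with the corresponding edge at $s'$. The resulting graph $J$ consists of the \textbf{red} forest $C-s$, the \textbf{blue} forest $C'-s'$, and $w$ \textbf{fused} edges between them.

\begin{lemma}\label{lem:join}
In $O(w)$ time, \textsf{join}$(s,s')$ produces an equivalent instance. A solution of the new instance extends to a solution of the old one in $O(w)$ time.
\end{lemma}
\begin{proof}
Given an old solution, embed $C$ and $C'$ in two spheres and remove small disks around $s$ and $s'$. The rotations at $s$ and $s'$ are opposite, so the remaining disks can be glued into an oriented sphere that contains $J$ with unchanged rotations.

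Conversely, take a new solution, and first suppose that $J$ is connected. Put a new red vertex in each face of $J$, and connect it by red edges to all corners of the face at red vertices. We claim that the red graph is now connected. The blue forest does not separate the sphere, so one can walk between any two faces crossing only edges that have a red end. Such an end is adjacent to the new vertices on both sides of the edge. Hence all new vertices lie in one red component, and every old red vertex is adjacent to one of them.

Extend the red forest to a spanning tree $T$ of the red graph, and let $\gamma$ be the boundary of a thin neighborhood of $T$. This simple closed curve crosses each fused edge once and meets no other edge of $J$. Collapsing its blue side to a point $s$ embeds $C$, and collapsing its red side to a point $s'$ embeds $C'$. The rotations at $s$ and $s'$ are opposite, and all other rotations are unchanged.

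If $J$ is disconnected, do this for each component, concatenate the resulting rotations at $s$, and give $s'$ the reverse order. Both cones are then planar by Lemma~\ref{lem:blocks}. All steps take time linear in the size of $J$, which is $O(w)$ by Lemma~\ref{lem:cone}.
\end{proof}

The two vertices of a pipe may also lie in the same cone. We will meet only the following case.

\begin{lemma}\label{lem:torus}
Suppose that a component is a bond whose two vertices form a pipe of width $w$. In $O(w)$ time one can find rotations that are planar and satisfy this pipe, or report that there are none.
\end{lemma}
\begin{proof}
The bijection of the pipe is a permutation $\sigma$ of the edges of the bond, and we need a cyclic order that $\sigma$ preserves. If there is one, then $\sigma$ is a cyclic shift of it, so all cycles of $\sigma$ have the same length. Conversely, if they all have length $\ell$, choose one edge $e_1,\dots,e_k$ from each cycle and use the order $e_1,\dots,e_k,\sigma e_1,\dots,\sigma e_k,\dots,\sigma^{\ell-1}e_1,\dots,\sigma^{\ell-1}e_k$.
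\end{proof}

\section{Algorithm and Runtime Analysis}
\label{sec:alg}

\subsection{Main Algorithm}

\paragraph{Algorithm.} Input: an instance of synchronized planarity with graph $\Gamma$.

\smallskip\noindent\textbf{Phase 1.} Apply \textsf{expand}$(\Gamma)$.

\smallskip\noindent\textbf{Phase 2.} While a pipe exists, choose a pipe $\{s,s'\}$ of maximum width.
\begin{enumerate}[label=(\alph*),nosep]
\item If $s$ and $s'$ lie in the same component, apply Lemma~\ref{lem:torus}. Reject if it fails, and delete the component otherwise.
\item If not, let $J$ be the result of \textsf{join}$(s,s')$. Unless $J$ is a matched bond, apply \textsf{expand}$(J)$.
\end{enumerate}

\smallskip\noindent\textbf{Phase 3.} Accept if and only if the equations have a solution.

\subsection{Analysis of the Algorithm}

\paragraph{Correctness.}
We first check that the steps of Phase~2 can be carried out.

\begin{lemma}\label{lem:widest}
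Before each iteration of Phase~2, every component is a cone, and both vertices of the chosen pipe are apexes. If they lie in the same cone, that cone is a bond. When the algorithm halts, its answer is correct.
\end{lemma}
\begin{proof}
Expansion produces only cones, and a matched bond is a cone. Suppose that a vertex $s$ of a widest pipe lies in a cone with an apex $r\ne s$. Since $r$ is matched, $\deg s\ge\deg r$. By Lemma~\ref{lem:cone} the cone is a matched bond, so $s$ is an apex too. If $s$ and $s'$ share a cone, the same argument with $r=s'$ shows that it is a bond.

By Lemmas~\ref{lem:expand}--\ref{lem:torus}, every step rejects correctly or gives an equivalent instance. Every cone has a matched vertex, so the graph is empty in Phase~3 and only the equations remain.
\end{proof}

\paragraph{Termination.}
Consider an iteration that does not reject. It removes a pipe of width $w$, leaves all other widths unchanged, and creates new pipes of widths $w_1\ge\dots\ge w_k$. Put $w_1=2$ if $k=0$. The \textbf{gain} of the iteration is $\delta=w-w_1$.

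In case (b), let $C$ and $C'$ be the cones of $s$ and $s'$. Let $a\in C$ and $b\in C'$ be vertices of largest degree other than $s$ and $s'$. Let $S$ be the set of fused edges between $a$ and $b$, and let $t=w-|S|$. In the notation of Lemma~\ref{lem:cone},
\[
\max(t_a,t_b)\le t\le t_a+t_b .
\]
We call the iteration \textbf{heavy} if it is of type (b), both $a$ and $b$ are matched, and $3\le|S|<w$.

\begin{lemma}\label{lem:widths}
We have $\sum_i (w_i-2)\le w-2$ and $\delta\ge1$. Moreover, either $w\le6\delta$, or the iteration is heavy and $t\le4\delta$.
\end{lemma}
\begin{proof}
Each new pipe consists of two non-apex vertices of new cones. The apexes of the new cones are the matched vertices $p$ of $J$, which are non-apex vertices of $C$ and $C'$. Applying Lemma~\ref{lem:cone}(i) first to the new cones and then to $C$ and $C'$ gives
\[
2\sum_i(w_i-2)\ \le\ \sum_p(\deg p-2)\ \le\ 2(w-2).
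\]

If $w_1\le w/2+1$, then $\delta\ge w/2-1\ge w/6>0$, because $w\ge3$. So assume $w_1>w/2+1$. The widest new pipe comes from a bond skeleton whose two vertices are matched and have degree at least $w_1$ in $J$. By Lemma~\ref{lem:cone}(i), each of $C$ and $C'$ has at most one non-apex vertex of such a large degree. These two vertices are therefore $a$ and $b$, and Lemma~\ref{lem:cone}(ii) gives $t\le t_a+t_b\le4(w-w_1)=4\delta$. We have $t\ge1$, since otherwise $J$ would be a matched bond and would not have been expanded. Hence $\delta\ge1$. Finally, if the iteration is not heavy, then $|S|\le2$ and $w\le t+2\le6\delta$.
\end{proof}

\begin{lemma}\label{lem:gain}
The gains of all iterations add up to $O(m\log\Delta)$. In particular, the algorithm halts.
\end{lemma}
\begin{proof}
Give a pipe of width $w$ the weight $y=w-2\ge 1$ and the potential $y\log_2(2y)$. After Phase~1 the instance has size $O(m)$ and all widths are at most $\Delta$, so the total potential is $O(m\log\Delta)$. In an iteration, the new weights $y_i=w_i-2$ add up to at most $y$. Thus $2y_i\le y$ for $i\ge2$, and
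\[
\sum_i y_i\log_2(2y_i)\ \le\ y_1\log_2(2y)+(y-y_1)\log_2 y\ =\ y\log_2(2y)-\delta .
\]
The total potential is nonnegative and drops by at least $\delta$ in each iteration.
\end{proof}

\subsection{Efficient Implementation}

It remains to perform each iteration in $O(\delta)$ time. Ordinary adjacency lists suffice. Each edge-end points to its vertex, to the other end of its edge, and, at a matched vertex, to the corresponding edge-end. Each vertex stores its degree, a doubly linked list of its edge-ends, and a pointer to the list of vertices of its cone. Pipes are kept in buckets by width. The maximum width never increases, so one downward sweep through the buckets finds all widest pipes.

\begin{lemma}\label{lem:heavy}
A heavy iteration can be performed in $O(t)$ time, and any other iteration in $O(w)$ time.
\end{lemma}
\begin{proof}
Case (a) is Lemma~\ref{lem:torus}. In case (b), the vertices of $C\cup C'$ other than $s,s',a,b$ have total degree at most $6t$ by Lemma~\ref{lem:cone}(ii). So we can find $a$ and $b$, and scan all edges at the other vertices, in $O(t+1)$ time. An edge that does not become part of an edge of $S$ is either scanned or corresponds to a scanned edge under the pipe $\{s,s'\}$. Thus we find all such edges, and we learn whether the iteration is heavy. If it is not, we apply Lemmas~\ref{lem:join} and~\ref{lem:expand} directly.

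If it is heavy, we \emph{hide} all but three edges of $S$. To do so, we move the $O(t)$ other edge-ends at $s,s',a,b$ to four temporary vertices. The hidden edges stay behind, untouched, as edges $as$ and $bs'$. We run \textsf{join} and \textsf{expand} on the visible part, which has size $O(t)$. Neither operation consults the bijections of the pipes at $a$ and $b$.

By Theorem~\ref{thm:spqr}(iii), the three visible edges of $S$ lie in one bond skeleton $\mu$, and the hidden edges would merely have been added to $\mu$. So all that is missing from the output is, for each hidden edge, an edge $aa_\mu$ and an edge $bb_\mu$ that correspond under the new pipe $\{a_\mu,b_\mu\}$. The edges left behind are exactly these, once we rename $s$ as $a_\mu$ and $s'$ as $b_\mu$. We finish by moving the $O(t)$ edge-ends at the computed vertices $a,b,a_\mu,b_\mu$ to the four old vertices.
\end{proof}

By Lemmas~\ref{lem:widths} and~\ref{lem:heavy}, each iteration takes $O(\delta)$ time, except that a final rejecting iteration takes $O(m)$. By Lemma~\ref{lem:gain}, Phase~2 takes $O(m\log\Delta)$ time. Phase~1 takes $O(m)$ time. Phase~3 propagates signs through the graph of equations, in time linear in their number, which is bounded by the time already spent. This proves the decision part of Theorem~\ref{thm:sync}. With Lemma~\ref{lem:reduction}, it proves Theorem~\ref{thm:main}(i) for orientable surfaces.

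\section{Constructing an Embedding}
\label{sec:reverse}

Suppose that the algorithm accepts. We fix a solution of the equations and undo all changes to the instance in reverse order, maintaining a solution. Each rotation is stored as a cyclic doubly linked list. By Lemmas~\ref{lem:expand}--\ref{lem:torus}, undoing an iteration takes $O(w)$ time, and undoing Phase~1 takes $O(m)$ time. Only heavy iterations need a better bound.

\begin{lemma}\label{lem:undo}
A heavy iteration can be undone in $O(t)$ time.
\end{lemma}
\begin{proof}
Let $\mu$ again be the bond skeleton that contains $S$. When we undo the expansion, the matched vertices of $J$ keep their rotations. The rotation of any other vertex is computed from the skeletons that contain it. These skeletons differ from $\mu$, so their total size is $O(t)$.

To undo the join we follow the proof of Lemma~\ref{lem:join}. The components of $J$ that avoid $S$ have total size $O(t)$, and each concatenation takes constant time. So consider the component that contains $S$. The edges of $S$ cut the sphere into lunes. Call a lune \emph{empty} if it is a face. Every other face has at most two edges of $S$ on its boundary, and at least one edge outside $S$. These faces therefore have total length $O(t)$, and we can trace them starting from the edges outside $S$. The new red vertex in an empty lune would be a leaf of $T$ and can be omitted. Thus we find $T$ in $O(t)$ time.

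The fused edges cut $\gamma$ into arcs, and each arc gives one link in the rotation at $s$ and one in the rotation at $s'$. We find the arcs outside the empty lunes in $O(t)$ time, by walking along $T$ from the fused edges of the traced faces, and we write their links.

The arc in an empty lune joins the two sides of the lune. These two edges are consecutive at $a$ and at $b$. They are then also consecutive in $\mu$, since gluing replaces virtual edges by nonempty sequences. Hence they are already linked in the rotations at $a_\mu$ and $b_\mu$, which are the renamed $s$ and $s'$. The links point the right way, because by planarity both $a_\mu$ and $s$ order $S$ oppositely to $a$, and both $b_\mu$ and $s'$ order it oppositely to $b$. So we leave the links between hidden edges as they are, and copy the $O(1)$ links that involve the three visible edges of $S$.
\end{proof}

Undoing an iteration thus takes $O(\delta)$ time, and Theorem~\ref{thm:sync} follows from Lemma~\ref{lem:gain}.

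Lemma~\ref{lem:reduction} now gives an embedding that approximates $\varphi$. Given $\eps>0$, take the strip system so thin that every disk, and every cross-section of a rectangle, has diameter less than $\eps/2$. Parametrize each edge so that it keeps pace with its image under $\varphi$. The resulting embedding $\psi_\eps$ satisfies $\|\varphi-\psi_\eps\|<\eps$, which proves Theorem~\ref{thm:main}(ii) for orientable surfaces.

\section{Nonorientable Surfaces}
\label{sec:nonorientable}

In a general surface, the embedding of $H$ is given by an orientation of each disk, the rotations, and a sign on each edge that tells whether its rectangle is twisted. Accordingly, we allow \textbf{twisted} pipes, whose bijection must take the rotation at $s$ to the rotation at $s'$ itself. Lemma~\ref{lem:reduction} holds with the same proof if twisted rectangles give twisted pipes. Expansion does not consult existing pipes, and it creates only untwisted ones. Two changes are needed when the pipe chosen in Phase~2 is twisted.

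In case (a), we need a cyclic order that $\sigma$ reverses. Such a $\sigma$ acts on the positions as $i\mapsto c-i \pmod w$, so it is an involution with at most two fixed points. Conversely, suppose that $\sigma$ consists of transpositions $(p_1\,q_1),\dots,(p_k\,q_k)$ and at most two fixed points $f,g$. Then it reverses the cyclic order $f,p_1,\dots,p_k,g,q_k,\dots,q_1$, with absent fixed points omitted. The test takes $O(w)$ time.

In case (b), we first \textbf{reflect} $C'$: we reverse the reference rotations of its rigid vertices, and toggle the twist of every pipe with exactly one vertex in $C'$. Solutions before and after correspond by reversing all rotations in $C'$. The pipe $\{s,s'\}$ is now untwisted, and we continue as before. If each rotation list carries a bit that gives its direction, then reflecting $C'$ and undoing the reflection take constant time per vertex of $C'$, which is $O(t+1)$ in all.

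The time bounds are unchanged, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusions}
\label{sec:con}

The graph $H$ was used only in Lemma~\ref{lem:reduction}, so the other problems that reduce to synchronized planarity benefit as well. With the linear-time reductions of~\cite{BFR}, Theorem~\ref{thm:sync} solves atomic embeddability in $O(m\log m)$ time. It also solves clustered planarity in $O((n+d)\log n)$ time, for a simple $n$-vertex graph with $d$ crossings between edges and cluster boundaries. To our knowledge, these bounds are new.

The logarithmic factor enters only through Lemma~\ref{lem:gain}, when a pipe is replaced by several pipes of comparable width. We leave open the question, raised in~\cite{AFT}, of whether weak embeddings can be recognized in linear time.

\end{document}
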